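\documentclass[reqno,12pt]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ov}{\mathcal{O}_v}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Level $1$ forms on finitely many square classes]{A short classification of level $1$ cusp forms supported on finitely many square classes modulo $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell\geq5$ be prime. Dicks classified the half-integral weight cusp forms on $\SL_2(\Z)$, with multiplier $\nu_\eta^r$ for $(r,6)=1$ and weight below $\ell^2/2$, which are supported on finitely many square classes modulo $\ell$. We give a short proof of his theorem, and correct its statement in one boundary case. A single Gauss sum shows that the first non-vanishing coefficient of such a form has index a power of $\ell$, and the classification follows by induction on the weight. The proof needs no half-integral weight Hecke operators, Shimura lift or Sturm bound, and it gives a classification in every weight.
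\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell\geq5$, a number field $K\subset\C$, and a prime $v$ of $K$ over $\ell$, with local ring $\Ov$. A Fourier series with coefficients $a(n)$ is \emph{supported on finitely many square classes} if there are square-free $t_1,\dots,t_m$ such that each $n$ with $a(n)\neq0$ is some $t_i$ times a square. Half-integral weight forms which have this property modulo $v$ arise in the study of the indivisibility of central $L$-values \cite{OS,Bruinier,BO,AB}. In characteristic $0$, the forms with this property were determined by Vign\'eras.

\begin{theorem}[\cite{Vigneras}]
Let $4\mid N$. A non-zero modular form of weight $\lambda+\frac12$ on $\Gamma_1(N)$ which is supported on finitely many square classes has $\lambda\in\{0,1\}$ and lies in the span of the unary theta series.
\end{theorem}

Modulo $v$ one must also allow derivatives of theta series. Ahlgren, Choi and Rouse showed that nothing else occurs in the plus space of level $4$ when the weight is not too large.

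\begin{theorem}[\cite{ACR}]
Let $f=\sum a(n)q^n\in S^+_{\lambda+\frac12}(\Gamma_0(4))$ have coefficients in $\Ov$, where $\lambda+\frac12<\ell(\ell+\frac32)$. If $f$ modulo $v$ is non-zero and supported on finitely many square classes, then $\lambda$ is even and $f\equiv a(1)\sum_{n\geq1}n^\lambda q^{n^2}\pmod v$.
\end{theorem}

Choi and Lee \cite{CL} have further results on $\Gamma_0(4)$. Our subject is the theorem of Dicks for $\SL_2(\Z)$. Let $\nu_\eta$ be the multiplier of
\[
\eta(z)=q^{\frac1{24}}\prod_{n\geq1}(1-q^n)=\sum_{n\geq1}\leg{12}{n}q^{\frac{n^2}{24}},\qquad q=e(z)=e^{2\pi iz}.
\]
We write $S_k(1,\nu_\eta^r)$ for the cusp forms of weight $k$ and multiplier $\nu_\eta^r$ on $\SL_2(\Z)$ with coefficients in $\Ov$.

\begin{theorem}[{\cite[Theorem 1.3]{Dicks}}]\label{thm:main}
Let $\lambda\geq0$ and $r\geq1$ be integers with $\lambda+\frac12<\frac{\ell^2}2$ and $(r,6)=1$, and let $\lambda_0$ be the least non-negative residue of $\lambda$ modulo $\ell-1$. Let $f=\sum a(n)q^{n/24}\in S_{\lambda+\frac12}(1,\nu_\eta^r)$. If $f$ modulo $v$ is non-zero and supported on finitely many square classes, then we are in one of three cases.
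\begin{enumerate}
\item We have $r\equiv1\pmod{24}$, $\lambda$ is even, and
\[
f\equiv a(1)\sum_{n\geq1}\leg{12}{n}n^{\lambda_0}q^{\frac{n^2}{24}}\pmod v.
\]
\item We have $r\equiv\ell\pmod{24}$, $\lambda\equiv\frac{\ell-1}2\pmod{\ell-1}$, and
\[
f\equiv a(\ell)\sum_{n\geq1}\leg{12}{n}q^{\frac{\ell n^2}{24}}\pmod v.
\]
\item We have $r\equiv\ell\equiv1\pmod{24}$, $\lambda\equiv\frac{\ell-1}2\pmod{\ell-1}$, $a(1)a(\ell)\not\equiv0\pmod v$, and
\[
f\equiv a(1)\sum_{n\geq1}\leg{12}{n}n^{\lambda}q^{\frac{n^2}{24}}+a(\ell)\sum_{n\geq1}\leg{12}{n}q^{\frac{\ell n^2}{24}}\pmod v.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Dicks}, case (1) has $n^\lambda$ in place of $n^{\lambda_0}$. These agree modulo $\ell$ for all $n$ unless $\lambda$ is a positive multiple of $\ell-1$, and for such $\lambda$ the change is necessary. For example, $f=\eta E_{\ell-1}\equiv\eta$ satisfies the hypotheses with $\lambda=\ell-1$. It has $a(\ell^2)\equiv\pm1$, whereas the exponent $\lambda$ would give $a(\ell^2)\equiv0$.
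\end{remark}

We give a simpler proof of Theorem~\ref{thm:main}. The bound on the weight enters only in its last lines, so we obtain more. For $j\geq0$ put
\[
\eta_j:=\sum_{n\geq1}\leg{12}{n}n^{2j}q^{\frac{n^2}{24}},\qquad k_j:=j(\ell+1)+\tfrac12 .
\]

\begin{theorem}\label{thm:all}
Let $k\in\frac12+\Z_{\geq0}$ and $(r,6)=1$. If $f\in S_k(1,\nu_\eta^r)$ is supported on finitely many square classes modulo $v$, then $f$ is congruent modulo $v$ to an $\Ov$-linear combination of the series $\eta_j^{\ell^s}$ for which $s\geq0$, $0\leq j\leq\frac{\ell-3}2$, and
\begin{equation}\label{eq:pairs}
\ell^s\equiv r\pmod{24},\qquad k-\ell^sk_j\in(\ell-1)\Z_{\geq0}.
\end{equation}
\end{theorem}

\begin{remark}
The list cannot be shortened. We have $\eta_j^{\ell^s}\equiv\sum\leg{12}{n}n^{2j}q^{\ell^sn^2/24}\pmod\ell$, and when \eqref{eq:pairs} holds, Lemma~\ref{lem:filtration} shows that this is the reduction of a form in $S_k(1,\nu_\eta^r)$. These series have distinct leading exponents, because $s$ determines $j$ in \eqref{eq:pairs}. In particular, $\eta^{\ell^2}$ enters in weight $\ell^2/2$; this is Dicks's example showing that the bound in Theorem~\ref{thm:main} is sharp.
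\end{remark}

The proof in \cite{Dicks} first reduces to two square classes using \cite[Theorem 3.1]{ACR}. It then finds the coefficients of index prime to $\ell$ from the theorem of Bruinier and Ono on $T(p^2)$ and from Sturm's bound. Finally, it excludes small weights with a Shimura lift to level $288$. We replace these three steps by one statement, Proposition~\ref{prop:leading}: \emph{the first coefficient which does not vanish modulo $v$ has index a power of $\ell$}. Beyond the transformation law of $\eta$, we quote only two facts about modular forms. One is the theory of filtrations in level $1$, which is also used in \cite{Dicks}. The other is the $q$-expansion principle, which underlies the theorem of Bruinier and Ono.

Several ingredients come from earlier work. Moving a congruence to another cusp with the $q$-expansion principle is the method of Bruinier \cite{Bruinier} and, for arithmetic progressions, of Radu \cite{Radu}. Our computation is closest to those of Radu, Andersen \cite{Andersen}, and Ahlgren, Beckwith and Raum \cite{ABR}. Auxiliary primes are used to separate square classes in \cite{AB}. Subtracting a derivative of $\eta$ and then taking an $\ell$th root is the plan of \cite{Dicks}, and our Lemma~\ref{lem:filtration} reproves Lemmas 3.1 and 3.2 of that paper by the same device. What we add is Proposition~\ref{prop:leading} and the observation that it suffices for the whole classification.

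Section 2 states the results which we quote, and Section 3 adapts them to the eta multiplier. Section 4 proves Proposition~\ref{prop:leading}, and Section 5 deduces both theorems.

\section{Background}

We use the principal branch of the square root. The classical formula for $\nu_\eta$ \cite[\S4.1]{Knopp} is needed in two special cases. For $\gamma=\mat abcd\in\SL_2(\Z)$ they read, in terms of Kronecker symbols,
\begin{align}
\nu_\eta(\gamma)&=\leg dc e\left(-\frac c8\right)&&\text{if $c>0$, $(c,6)=1$ and $a\equiv d\equiv0\pmod{24}$},\label{eq:odd}\\
\nu_\eta(\gamma)&=\leg cd&&\text{if $\gamma\in\Gamma(24)$}.\label{eq:even}
\end{align}

For $k\in\frac12\Z$ and $r\in\Z$, let $M_k(1,\nu_\eta^r)$ consist of the holomorphic modular forms with coefficients in $\Ov$ which satisfy $f(\gamma z)=\nu_\eta(\gamma)^r(cz+d)^kf(z)$ on $\SL_2(\Z)$. It depends only on $r$ modulo $24$, and its elements have the shape $\sum_{n\equiv r\,(24)}a(n)q^{n/24}$. Since $\eta$ has no zeros in the upper half plane,
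\begin{equation}\label{eq:structure}
M_k(1,\nu_\eta^r)=\eta^rM_{k-\frac r2}(1)\qquad(0\leq r<24).
\end{equation}
Here $M_w(1)$, the space with trivial multiplier, is spanned over $\Ov$ by the monomials of weight $w$ in the Eisenstein series $E_4$ and $E_6$. It vanishes unless $w$ is a non-negative even integer. If $24\nmid r$, then every form in \eqref{eq:structure} is a cusp form.

Let $\F$ be the residue field of $v$, and let $\M_k(r)\subset\F[[q^{1/24}]]$ be the reduction of $M_k(1,\nu_\eta^r)$. We keep the symbols $\eta$ and $\eta_j$ for their reductions. The \emph{filtration} $\omega(g)$ of a non-zero $g\in\M_k(r)$ is the least $k'$ with $g\in\M_{k'}(r)$. We normalize Ramanujan's operator as
\[
D:=24\,q\frac d{dq},\qquad D\sum a(n)q^{\frac n{24}}=\sum na(n)q^{\frac n{24}},
\]
so that $\eta_j=D^j\eta$. The following facts are due to Serre and Swinnerton-Dyer \cite[\S\S1.2, 2.2]{Serre}, \cite[\S3]{SD}. Their proofs, written for $\F_\ell$, apply unchanged over $\F$; see also \cite[\S4]{Gross}.

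\begin{proposition}\label{prop:SSD}
Let $0\neq F\in\M_w(0)$.
\begin{enumerate}
\item $F\in\M_{w'}(0)$ if and only if $w'-\omega(F)\in(\ell-1)\Z_{\geq0}$.
\item $DF\in\M_{w+\ell+1}(0)$. If $\ell\nmid\omega(F)$, then $DF\neq0$ and $\omega(DF)=\omega(F)+\ell+1$.
\item $\omega(F^i)=i\,\omega(F)$ for $i\geq1$.
\end{enumerate}
\end{proposition}

We also need the $q$-expansion principle \cite[VII, Corollaire 3.12]{DR}, in the form recorded in \cite[\S2]{ABR}.

\begin{proposition}\label{prop:qexp}
Assume that $\ell\nmid N$ and $e(1/N)\in K$. Let $F\in\Ov[[q^{1/N}]]$ be a modular form of positive integral weight $w$ on $\Gamma(N)$. Then $z^{-w}F(-1/z)\in\Ov[[q^{1/N}]]$, and this series vanishes modulo $v$ if $F$ does.
\end{proposition}

\section{Preliminary Results}

The first lemma carries Proposition~\ref{prop:SSD} over to the eta multiplier.

\begin{lemma}\label{lem:filtration}
Let $0\neq g\in\M_k(r)$.
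\begin{enumerate}
\item $g\in\M_{k'}(r)$ if and only if $k'-\omega(g)\in(\ell-1)\Z_{\geq0}$.
\item $Dg\in\M_{k+\ell+1}(r)$. If $\ell\nmid2\omega(g)$, then $Dg\neq0$ and $\omega(Dg)=\omega(g)+\ell+1$.
\item If $Dg=0$, then $g=u^\ell$ for some $u\in\M_{\omega(g)/\ell}(\ell r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $u\in\F[[q^{1/24}]]$, $\kappa\in\frac12\Z$ and $\rho\in\Z$, we have
\begin{equation}\label{eq:shift}
u\in\M_\kappa(\rho)\iff\eta u\in\M_{\kappa+\frac12}(\rho+1).
\end{equation}
This is immediate from \eqref{eq:structure}, except for the implication from right to left when $24\mid\rho+1$. In that case, lift $\eta u$ to $M_{\kappa+1/2}(1)$. The constant term of the lift vanishes modulo $v$. Subtracting this constant times a monomial in $E_4$ and $E_6$ gives a cuspidal lift, which can be divided by $\eta$.

Choose $s>0$ with $24\mid\ell s+r$, and put $F:=\eta^{\ell s}g\in\M_w(0)$, where $w=k+\frac{\ell s}2$. Then $DF=\eta^{\ell s}Dg$. By \eqref{eq:shift}, multiplication by $\eta^{\ell s}$ raises filtrations by exactly $\frac{\ell s}2$, so $2\omega(F)\equiv2\omega(g)\pmod\ell$. Thus (1) and (2) follow from Proposition~\ref{prop:SSD} and \eqref{eq:shift}.

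If $Dg=0$, then $F=\sum b(n)q^{\ell n}$ for some $b(n)\in\F$. The usual Hecke operator $T_\ell$ on $M_w(1)$ reduces modulo $v$ to $U_\ell$, so $\sum b(n)q^n\in\M_w(0)$. This space is spanned by series over $\F_\ell$, so it also contains $H:=\sum b(n)^{1/\ell}q^n$. Since $H^\ell=F$, we have $\omega(H)=\omega(g)/\ell+s/2$. Now $u:=H/\eta^s$ satisfies $u^\ell=g$, so it is a power series, and \eqref{eq:shift} gives $u\in\M_{\omega(g)/\ell}(-s)$. Finally, $-s\equiv\ell r\pmod{24}$ because $\ell^2\equiv1\pmod{24}$.
\end{proof}

Since $\omega(\eta)=\frac12$ and $2k_j\equiv2j+1\pmod\ell$, repeated use of part (2) gives
\begin{equation}\label{eq:etaj}
\eta_j\in\M_{k_j}(1)\quad\text{and}\quad\omega(\eta_j)=k_j\qquad\left(0\leq j\leq\tfrac{\ell-1}2\right).
\end{equation}

The second lemma describes rational translates of a form.

\begin{lemma}\label{lem:translate}
Let $f=\sum a(n)q^{n/24}\in S_k(1,\nu_\eta^r)$ and $c\geq1$, where $(rc,6)=1$.
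\begin{enumerate}
\item If $G$ is a linear combination of the functions $f(z+24x/c)$ with $x\in\Z$, then $G^2$ is a modular form of weight $2k$ on $\Gamma(24c^2)$.
\item If $x,y\in\Z$ satisfy $24x\cdot24y\equiv1\pmod c$, then
\[
z^{-k}f\left(\frac{24x}c-\frac1z\right)=c^{-k}e\left(-\frac{rc}8\right)\leg{24x}{c}\sum_na(n)\,e\left(-\frac{ny}c\right)q^{\frac n{24c^2}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma\in\Gamma(24c^2)$ have bottom row $(c^2c_0,d)$, where $24\mid c_0$, and let $\tau=\mat1{24x/c}01$. Then $\tau\gamma\tau^{-1}$ lies in $\Gamma(24)$ and has bottom row $(c^2c_0,\,d-24xcc_0)$. The symbol $\leg{c_0}{d}$ depends only on $d$ modulo $c_0$, so \eqref{eq:even} gives $\nu_\eta(\tau\gamma\tau^{-1})=\nu_\eta(\gamma)=\pm1$. Hence all of the translates transform under $\gamma$ with the same sign, and $G^2$ transforms with trivial multiplier. It is holomorphic at the cusps because $\operatorname{Im}(z)^{k/2}|f(z)|$ is bounded.

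(2) There is a matrix $\gamma=\mat{24x}{*}{c}{24y}\in\SL_2(\Z)$. The point $z'=z/c^2-24y/c$ satisfies $cz'+24y=z/c$ and $\gamma z'=24x/c-1/z$. Apply the transformation law at $z'$, using \eqref{eq:odd} and $\leg{24y}{c}=\leg{24x}{c}$.
\end{proof}

\section{Preliminary Reduction}

The hypothesis on square classes is used only through the following consequence.

\begin{proposition}\label{prop:leading}
Let $(r,6)=1$, and let $f=\sum a(n)q^{n/24}\in S_k(1,\nu_\eta^r)$. Assume that $f$ modulo $v$ is non-zero and supported on finitely many square classes. Then the least $n_0$ with $a(n_0)\not\equiv0\pmod v$ is one of $1,\ell,\ell^2,\dots$.
\end{proposition}

\begin{proof}
Assume that a prime $p\neq\ell$ divides $n_0$. Since $n_0\equiv r\pmod{24}$, we have $p\geq5$. We will find a combination of translates of $f$ which vanishes modulo $v$, although its expansion at the cusp $0$ does not.

\smallskip
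\emph{Step 1: a progression on which $f$ vanishes.}
Let $t_1,\dots,t_m$ be distinct square-free integers representing the square classes, with $n_0$ in the class of $t_1$. For $i\geq2$, the integer $t_in_0$ is not a square, so it is a quadratic non-residue modulo infinitely many primes \cite[Chapter 5, Theorem 3]{IR}. Choose such a prime $p_i\nmid6\ell p$. Choose also an integer $b$ with $p\nmid b$ and $\leg{-b}{p}\neq\leg{t_1}{p}$. Put
\[
Q:=p_2\cdots p_m,\qquad c:=pQ^2,\qquad\beta:=n_0-bQ^2,
\]
where $Q=1$ if $m=1$. Let $n\equiv\beta\pmod{pQ}$. Then $\leg np=\leg{-b}{p}$ is neither $0$ nor $\leg{t_1}{p}$, so $n$ is not in the class of $t_1$. For $i\geq2$ we have $\leg{t_in}{p_i}=-1$, so $n$ is not in the class of $t_i$. Therefore
\begin{equation}\label{eq:vanish}
a(n)\equiv0\pmod v\qquad\text{whenever }n\equiv\beta\pmod{pQ}.
\end{equation}

\smallskip
\emph{Step 2: passage to the cusp $0$.}
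Put $N:=24c^2$, which is prime to $\ell$. After enlarging $K$ and extending $v$, we may assume that $K$ contains $e(1/N)$, and hence $\sqrt p$. Define
\[
X:=\{x\bmod c\ :\ 24x\equiv1\ (\operatorname{mod}Q)\},\qquad
G(z):=\sum_{x\in X}e\left(-\frac{\beta x}c\right)f\left(z+\frac{24x}c\right).
\]
The coefficient of $q^{n/24}$ in $G$ is $a(n)\sum_{x\in X}e((n-\beta)x/c)$. As $X$ is stable under $x\mapsto x+Q$, this sum is zero unless $n\equiv\beta\pmod{pQ}$. So $G\equiv0\pmod v$ by \eqref{eq:vanish}.

Each $x\in X$ is prime to $Q$. Thus Lemma~\ref{lem:translate}(2) applies to every term of
\[
G^*(z):=z^{-k}G(-1/z),
\]
with the pair $(x,c)$ if $p\nmid x$ and with the pair $(x/p,c/p)$ if $p\mid x$. In particular, $G^*\in\Ov[[q^{1/N}]]$. Lemma~\ref{lem:translate}(1) and Proposition~\ref{prop:qexp} give $(G^*)^2\equiv0$, and so $G^*\equiv0\pmod v$.

\smallskip
\emph{Step 3: the coefficient of $q^{n_0/N}$ in $G^*$.}
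A term with $p\mid x$ contributes nothing if $p^2\nmid n_0$, and contributes an $\Ov$-multiple of $a(n_0/p^2)$ otherwise. This vanishes modulo $v$ by the minimality of $n_0$. The remaining terms contribute the unit $c^{-k}e(-rc/8)a(n_0)$ times
\[
S:=\sum_{x\in X,\ p\nmid x}\leg{24x}{p}e\left(-\frac{\beta x+n_0y}c\right),\qquad\text{where }24x\cdot24y\equiv1\pmod c.
\]
Hence $S\equiv0\pmod v$. By the definition of $\beta$, we have
\[
-\frac{\beta x+n_0y}{c}=\frac{bx}p-\frac{n_0}{p}\cdot\frac{x+y}{Q^2}.
\]
Both $24x-1$ and $24y-1$ are divisible by $Q$, and expanding their product gives $24(x+y)\equiv2\pmod{Q^2}$. Since $n_0/p$ is an integer, the root of unity $\xi:=e\bigl(-\frac{n_0}p\cdot\frac{x+y}{Q^2}\bigr)$ is therefore independent of $x$. The set $X$ meets each class modulo $p$ exactly $Q$ times, so
\[
S=\xi\,Q\sum_{x=1}^{p-1}\leg{24x}{p}e\left(\frac{bx}p\right).
\]
The square of this Gauss sum is $\pm p$. Thus $S$ is a unit at $v$, a contradiction.
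\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We use induction on $k\in\frac12+\Z_{\geq0}$, treating all $r$ at once. Let $g\in\M_k(r)$ be the reduction of $f$, and let $\alpha$ be its coefficient of $q^{1/24}$.

If $\alpha=0$, put $h:=g$. If $\alpha\neq0$, then $r\equiv1\pmod{24}$, and $k-\frac12$ is even by \eqref{eq:structure}. In this case choose $0\leq j\leq\frac{\ell-3}2$ with $2j\equiv k-\frac12\pmod{\ell-1}$, and put $h:=g-\alpha\eta_j$. Then $k-k_j\in(\ell-1)\Z$, so $h\in\M_{\max(k,k_j)}(r)$ by Lemma~\ref{lem:filtration}(1).

In either case, Lemma~\ref{lem:filtration}(2) shows that $Dh$ is the reduction of a cusp form with multiplier $\nu_\eta^r$. It is supported on finitely many square classes, and its coefficients vanish at the index $1$ and at all indices divisible by $\ell$. Proposition~\ref{prop:leading} forces
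\[
Dh=0.
\]
If $\alpha\neq0$, this says that $\alpha\eta_{j+1}=Dg\in\M_{k+\ell+1}(r)$. By \eqref{eq:etaj} we get $k_{j+1}\leq k+\ell+1$, that is, $k_j\leq k$. So this $j$ satisfies \eqref{eq:pairs} with $s=0$, and in both cases $h\in\M_k(r)$.

If $h=0$ we are done. Otherwise, Lemma~\ref{lem:filtration} gives $h=u^\ell$ with
\[
u\in\M_{k'}(\ell r),\qquad k-\ell k'\in(\ell-1)\Z_{\geq0}.
\]
We have $k'<k$, and $k'\in\frac12+\Z_{\geq0}$ by \eqref{eq:structure}. The indices in the support of $u$ are those of $h$ divided by $\ell$, so they lie in finitely many square classes. By induction, $u$ is a linear combination of series $\eta_i^{\ell^s}$ with $0\leq i\leq\frac{\ell-3}2$, $\ell^s\equiv\ell r\pmod{24}$ and $k'-\ell^sk_i\in(\ell-1)\Z_{\geq0}$. Then $h=u^\ell$ is a linear combination of the series $\eta_i^{\ell^{s+1}}$. These satisfy \eqref{eq:pairs}, since $\ell^{s+1}\equiv r\pmod{24}$ and
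\[
k-\ell^{s+1}k_i=(k-\ell k')+\ell(k'-\ell^sk_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:all} with $k=\lambda+\frac12$. The inequality $\ell^sk_j\leq k<\frac{\ell^2}2$ leaves only $s=0$, or $s=1$ and $j=0$. For $s=0$, condition \eqref{eq:pairs} requires $r\equiv1\pmod{24}$ and $2j=\lambda_0$, so that $\lambda$ is even. For $s=1$ and $j=0$, it requires $r\equiv\ell\pmod{24}$ and $\lambda\equiv\frac{\ell-1}2\pmod{\ell-1}$. Comparing the coefficients of $q^{1/24}$ and $q^{\ell/24}$, we obtain
\[
f\equiv a(1)\sum_{n\geq1}\leg{12}{n}n^{\lambda_0}q^{\frac{n^2}{24}}+a(\ell)\sum_{n\geq1}\leg{12}{n}q^{\frac{\ell n^2}{24}}\pmod v,
\]
where each term can be non-zero only under the corresponding conditions. We are in case (1), (2) or (3) according as only the first term, only the second, or both are non-zero. In the last case $\lambda_0=\frac{\ell-1}2>0$, so $n^{\lambda_0}\equiv n^\lambda\pmod\ell$ for every $n$.
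\end{proof}

\end{document}
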